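# Rigidity and a 10/8 inequality for families of spin 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the two main results of Kato–Konno–Nakamura. First, we give a closed formula for the mod 2 families Seiberg–Witten invariant of a bundle of spin 4-manifolds of negative signature. The vertical tangent bundle need not be spin, $b_1$ is arbitrary, and no section is required. Second, we improve their inequality $b_+\ge n+3$ to $b_+\ge n+|\sigma|/8+1$, for every negative signature and with no assumption on the Dirac index bundle. In the class of families considered, this is sharp for $\sigma=-16,-32,-64$, and sharp up to a logarithmic term for all $\sigma<0$.

## 1. Introduction

Let $(M,\mathfrak s)$ be a closed connected smooth spin 4-manifold, and write
$$\sigma(M)=-16k,\qquad b=b_+(M).$$
Let $\pi:X\to B$ be a smooth, fibrewise oriented $M$-bundle over a closed connected $n$-manifold. It determines bundles $H^+$ and $H^1$ of harmonic forms over $B$. Homology and cohomology have $\mathbb F_2$ coefficients unless otherwise stated, and $[\,\cdot\,]_i$ denotes the part of degree $i$.

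Suppose the monodromy preserves the isomorphism class of $\mathfrak s$. Over the members of a good cover of $B$, choose vertical spin structures modelled on $\mathfrak s$, and identify them over double overlaps. The resulting signs on triple overlaps define a class
$$o\in H^2(B).$$
It vanishes exactly when $X$ has a *global spin structure* modelled on $\mathfrak s$ [KKN, §3]. It satisfies $\pi^*o=w_2(T(X/B))$. In particular, $o=0$ if $T(X/B)$ is trivial along some section.

### Known results

**Rigidity.** Assume that $X$ has a global spin structure, $b_1(M)=0$, $b\ge n+2$, and the parametrized moduli space has dimension zero. Kato, Konno and Nakamura [KKN] proved that its mod 2 count $FSW^{\mathbb Z_2}$ depends only on $[\operatorname{ind}D]-[H^+]$.

Baraglia [B2] then proved, for $b_1=0$ and any chamber,
$$SW(x^{2m})=w_{b-3}(H^+)\,s_{2(m+1-k)}(\operatorname{ind}D),\tag{1}$$
where $s_i$ denotes a Segre class. He also treats $b_1>0$ when $X$ has a section. These results all require a global spin structure. For homotopy $K3$ fibres, it is known that $o=w_2(H^+)$ [BK2, Ada].

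**Inequalities.** Let $\xi_n\to T^n$ be the sum of the Möbius bundles of the $n$ factors. For $k=1$, $H^+\cong\xi_n\oplus\mathbb R^a$ and trivial index bundle, [KKN] proves $b\ge n+3$, and raises the case of other signatures.

Baraglia [B1] proved $b\ge n+3$ whenever $k\ge1$, $o=0$ and $w_n(H^+)\ne0$. His $K$-theoretic families 10/8 theorem in the same paper involves $H^+$ only through $H^+\otimes\mathbb C$. This is trivial for $\xi_n\oplus\mathbb R^a$, so that theorem does not detect $n$; see [KT, Remark 3.4].

For a single manifold with $k\ge1$, Furuta [Fu] proved $b\ge2k+1$. For $k\ge 2$, Hopkins–Lin–Shi–Xu [HLSX] replaced $1$ by a constant $c_k\in\{2,3,4\}$. Thus the best bound I know in the setting of [KKN] is $\max(n+3,\,2k+c_k)$. Theorem B shows that the contributions of $n$ and $k$ add.

### New results

For the first theorem, assume only that the monodromy preserves the class of the spin$^c$ structure $\mathfrak s^c$ induced by $\mathfrak s$. Let $\varpi:\hat B\to B$ be the $2^{b_1}$-sheeted covering whose fibre is the set of classes of spin structures inducing $\mathfrak s^c$. The pulled-back family has a tautological invariant spin structure, so $o\in H^2(\hat B)$ is defined. Put
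$$\omega=1+o+Sq^1o .$$

A *chamber* is a nowhere zero section $\phi$ of $H^+$, up to homotopy. It gives a parametrized moduli space $\mathfrak M$ of dimension
$$d=n+b_1+4k-b-1.$$
Let $SW^\phi\in H^{n-d}(B)$ be Poincaré dual to the image of $[\mathfrak M]$. When $d=0$, its value on $[B]$ is $FSW^{\mathbb Z_2}$.

**Theorem A.** *For every chamber $\phi$:*

1. *If $k\ge2$, then $SW^\phi=0$.*
2. *If $k=1$, then*
$$SW^\phi=\varpi_*\left[\frac{w(H^+)}{w(H^1)\,\omega}\right]_{b-3-b_1}.$$
3. *If $b_1=0$ and $k$ is arbitrary, then $SW^\phi=[w(H^+)/\omega]_{b-3}\,s(D)$. Here $s(D)\in H^{4-4k}(B)$ is the Segre class defined in §2.2.*

The numerical hypotheses of [KKN] force $k\ge1$. Under those hypotheses, with or without a global spin structure, we obtain
$$FSW^{\mathbb Z_2}=\begin{cases}\big\langle w(H^+)/(1+o+Sq^1o),[B]\big\rangle,&\sigma=-16,\\[2pt] 0,&\text{otherwise.}\end{cases}$$
The right side depends only on the underlying topological bundle. The correction by $o$ is necessary: §2.4 gives a family with $w_{b-3}(H^+)=0$ and $FSW^{\mathbb Z_2}=1$. For $b_1>0$ we compute the invariant on $B$, not the finer class on the Picard bundle studied in [B2].

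From now on, except in §2, the monodromy preserves $\mathfrak s$ itself. Consider the following condition.

> **(I)** $B$ is orientable, and each of $w_1(H^+)$, $\;o$, and $w_2(H^+)+w_2(TB)$ is the reduction of an integral class.

It holds automatically if $B$ is orientable and $H_1(B;\mathbb Z)$ and $H_2(B;\mathbb Z)$ have no 2-torsion. In particular it holds over a torus.

**Theorem B.** *Let $k\ge1$, with $b_1(M)$ arbitrary, and assume (I). If $\langle w(H^+)(1+o)^{-k},[B]\rangle\ne0$, then*
$$b_+(M)\ \ge\ n+2k+1 .$$

When $o=0$, the nonvanishing hypothesis is simply $w_n(H^+)\neq0$. The case $n=0$ is Furuta's theorem.

**Corollary.** *Let $k\ge1$.*

1. *If $X\to T^n$ has a global spin structure and $H^+\cong\xi_n\oplus\mathbb R^a$, then $a\ge2k+1$.*
2. *For $m>2k$, the manifold $2k(-E_8)\,\#\,m(S^2\times S^2)$ has a topological $\mathbb Z^{m-2k}$-action whose mapping torus over $T^{m-2k}$ is not smoothable as a bundle, for any smooth structure on the fibre.*

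Part 2 covers every simply connected closed smooth spin 4-manifold of negative signature. The non-smoothable bundles of [B1] have base $T^{m-2}$. For $K3\#K3$, for example, $T^4$ is replaced by $T^2$.

Let $\delta(k)$ be the least value of $b_+(M)-n$ among families satisfying the hypotheses of Theorem B. Let $h(k)$ be the number of ones in the binary expansion of $k$.

**Theorem C.** *We have $\delta(k)=2k+1$ for $k=1,2,4$. For all $k\ge 1$,*
$$2k+1\le\delta(k)\le2k+2h(k).$$
*Without (I), the conclusion of Theorem B is false.*

So the coefficient $2$ of $k$ is optimal for families, although the 11/8 conjecture predicts the coefficient $3$ for a single manifold. I do not determine $\delta(k)$ exactly in general.

**Sources of ideas.** Section 2 combines the study of charge conjugation near reducibles [MS, RS] with the blow-up of [KM] and localization on the Picard bundle; compare [B2]. Section 3 uses the $K$-theoretic degree and its trace at $j$, following [Fu, Br]. The use of a parameter space to gain divisibility appears, for the Jacobian torus, in [FK]. The computation in §4.2 is modelled on the standard calculation of the connective $K$-theory of Brown–Gitler spectra, which goes back to Adams and Mahowald.

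## 2. Proof of Theorem A

We use mod 2 virtual classes of Fredholm sections with compact zero set. To define such a class, choose finitely many sections spanning the cokernels along the zero set and add a small generic combination of them. The nearby zeros form a compact manifold. Its class is invariant under homotopies with compact total zero set. The following properties are standard consequences of this construction.

- The virtual class on the boundary of a manifold is null-homologous in that manifold.
- Adding a section of a finite-rank bundle as an extra equation caps the class with the top Stiefel–Whitney class of that bundle.
- A transversely cut out equation may be omitted by restricting to its zero set.
- Restriction to a submanifold of finite codimension gives the transverse intersection. Pullback to a bundle with closed fibres gives the preimage.

As usual for families, Sobolev charts are taken in local trivializations of $X$. They are smoothly compatible on the finite-dimensional solution spaces, which consist of smooth configurations.

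### 2.1. Reduction to the Dirac equation

Fix fibrewise metrics. Let $\mathcal P\to B$ have as fibre the gauge equivalence classes of pairs $(A,\psi)$, where $A$ is a spin$^c$ connection and $\psi$ is a positive spinor with $\|\psi\|_{L^2}=1$. Any two isomorphisms of spin$^c$ structures differ by a gauge transformation. Hence $\mathcal P$, and the charge conjugation involution $j$ on it, exist without a global spin or spin$^c$ structure.

The involution is free, because $j\psi$ is pointwise complex-orthogonal to $\psi$. Let $\lambda$ be the associated real line bundle on $\mathcal P/j$, and put $u=w_1(\lambda)$.

Let $\mathcal P_0\subset\mathcal P$ be the locus $F_A=0$. Let $Z$ represent the virtual class of the equation $D_A\psi=0$ on $\mathcal P_0/j$. It has dimension
$$m=n+b_1+4k-2 .$$

**Proposition 2.1.** *In $H_d(\mathcal P/j)$,*
$$[\mathfrak M]=\Big(\sum_{i=0}^{b-1}w_i(H^+)\,u^{b-1-i}\Big)\cap[Z].$$

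*Proof.* Write $H^+=H'\oplus\mathbb R\phi$. Decompose the quadratic term of the Seiberg–Witten equations as
$$q=q_0+q'+q_\phi\,\phi,\qquad\text{according to}\qquad i\Omega^+=\operatorname{im}d^+\oplus H'\oplus\mathbb R\phi .$$
The curvature $F_A$ is exact, so $F_A^+\in\operatorname{im}d^+$. Both $F_A^+$ and $q$ change sign under $j$. On the manifold with boundary
$$\mathcal Y=\{([A,\psi],t)\in\mathcal P\times[0,\infty):\ t\,|q_\phi(\psi)|\le1\}/j$$
consider the Fredholm section
$$S=\big(D_A\psi,\ F_A^+-t\,q_0(\psi),\ q'(\psi)\big).$$

Its zero set is compact. Indeed, at a zero, $(A,\sqrt t\,\psi)$ solves the Seiberg–Witten equations with a perturbation in $[-1,1]\phi$. Seiberg–Witten compactness gives convergent subsequences of $t$, and of $A$ modulo gauge. Elliptic estimates then give convergence of the unit harmonic spinors $\psi$.

The boundary of $\mathcal Y$ has two parts. On the part $t|q_\phi|=1$, each $j$-orbit has exactly one point with $tq_\phi=1$. The substitution $\Phi=\sqrt t\,\psi$ identifies this part with the regular hypersurface $q_\phi(\Phi)=1$. Up to rescaling its last component, $S$ consists of the remaining components of
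$$D_A\Phi=0,\qquad F_A^+=q(\Phi)-\phi .$$
This part therefore contributes $[\mathfrak M]$. The sign convention for $\phi$ is immaterial in $\mathcal P/j$.

On the part $t=0$, the second component of $S$ cuts out $\mathcal P_0/j$ transversely, and the third is a section of $H'\otimes\lambda$. This part contributes $w_{b-1}(H'\otimes\lambda)\cap[Z]$. The two contributions are homologous, and $w(H')=w(H^+)$. ∎

### 2.2. The Dirac equation at spin connections

Let $J\to B$ be the bundle of flat spin$^c$ connections modulo gauge. Its fibre is a torus of dimension $b_1$, on which $j$ acts as inversion about a spin connection. The fixed set is $\hat B$. Its normal bundle is $H^1$, with $j$ acting by $-1$.

Over a point of $\hat B$, the space $\mathcal V$ of positive spinors is quaternionic, and it is defined up to the automorphisms $\pm1$. So the spaces $S(\mathcal V)/Sp(1)$ form a bundle $Q\to\hat B$, which carries an oriented rank 3 bundle
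$$\Lambda=S(\mathcal V)\times_{Sp(1)}\operatorname{Im}\mathbb H .$$
Locally over $\hat B$, the spheres $S(\mathcal V)$ are spin structures on $\Lambda$. They glue up to the cocycle defining $o$. Thus $w_2(\Lambda)=o$, and Wu's formula gives $w(\Lambda)=\omega$.

The restriction of $\mathcal P_0/j$ to $\hat B$ has fibre $S(\mathcal V)/Pin(2)$. It is therefore the $\mathbb{RP}^2$-bundle $\mathbb P(\Lambda)\to Q$, and $\lambda$ is its tautological line bundle. Integration along this $\mathbb{RP}^2$ sends $u^i$ to $[\omega^{-1}]_{i-2}$.

The Dirac operator is quaternion-linear, so the Dirac equation descends to $Q$. Let $Z_{\mathbb H}\subset Q$ represent its virtual class, which has dimension $n+4k-4$. Define $s(D)$ to be the Poincaré dual of its image in $\hat B$. The virtual class $[Z']$ of the Dirac equation on $\mathbb P(\Lambda)$ is represented by the preimage of $Z_{\mathbb H}$. Hence
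$$\langle\theta u^i,[Z']\rangle=\langle\theta\,[\omega^{-1}]_{i-2},[Z_{\mathbb H}]\rangle\qquad(\theta\in H^*(Q)).\tag{2}$$

If $b_1=0$, then $[Z]=[Z']$, and Proposition 2.1 gives
$$\langle\theta,[\mathfrak M]\rangle=\langle\theta\,[w(H^+)/\omega]_{b-3},[Z_{\mathbb H}]\rangle .$$
This proves part 3. When $o=0$, inserting powers of the tautological degree 4 class of $Q$ recovers (1).

For arbitrary $b_1$ we have
$$s(D)=0\quad(k\ge2),\qquad s(D)=1\quad(k=1).\tag{3}$$
The first equality holds by degree. For the second, restrict to a point of $\hat B$ and deform $D$ to a surjective quaternion-linear operator. Its kernel is one quaternionic line, which gives one transverse zero.

### 2.3. Localization

Assume $k\ge1$, so that $m>\dim J$. Choose $Z$ so that its double cover $\tilde Z$ maps to $J$ transversely to $\hat B$. An equivariant map $\tilde Z\to S^N$, with $N>m+1$, gives a map
$$g:Z\to J_N=(J\times S^N)/j .$$
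Put $F=\hat B\times\mathbb{RP}^N\subset J_N$.

The complement of a tubular neighbourhood of $F$ is an $S^N$-bundle over a compact manifold of dimension $\dim J<m$. By excision, $H_m(J_N,F)=0$. So $g_*[Z]$ is the image of a class $y\in H_m(F)$. Intersecting with $F$ gives
$$g_*[Z']=\Big(\sum_iw_i(H^1)\,u^{b_1-i}\Big)\cap y .\tag{4}$$

By Poincaré duality, there is a unique $Y\in H^*(\hat B)$ such that
$$\langle\theta u^{m-|\theta|},y\rangle=\langle\theta Y,[\hat B]\rangle$$
for all homogeneous $\theta\in H^*(\hat B)$. Equations (2) and (4) say that $w(H^1)\,Y=s(D)/\omega$.

Since a chamber exists, $w_b(H^+)=0$. Proposition 2.1 now gives, for $\theta\in H^d(B)$,
$$\langle\theta,[\mathfrak M]\rangle=\langle\theta\,w(H^+)\,Y,[\hat B]\rangle=\Big\langle\theta\,\frac{w(H^+)\,s(D)}{w(H^1)\,\omega},[\hat B]\Big\rangle .$$
Together with (3), this proves parts 1 and 2. ∎

### 2.4. The correction term is necessary

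Let $\Gamma=(\mathbb Z/2)^2$ act on the quartic $K3$ surface $z_0^4+z_1^4+z_2^4=z_3^4$ by $z_0\mapsto-z_0$ and by complex conjugation. At the fixed point $[0:1:0:1]$, the tangent representation is the regular representation. The Kähler form and the real and imaginary parts of the holomorphic 2-form show that $H^+=\chi_1\oplus\chi_2\oplus\chi_3$, the sum of the three nontrivial characters.

Let $\Gamma$ act on $\mathbb{CP}^1\times\mathbb{CP}^1$ by $(z,w)\mapsto(-z,w)$ and by conjugation. The points $(0,0)$ and $(\infty,\infty)$ have regular tangent representation, and $H^+$ is a nontrivial character. Composing with automorphisms of $\Gamma$ gives two such actions, with $H^+=\chi_1$ and $H^+=\chi_2$.

The regular representation has an orientation-reversing automorphism, so we may form the equivariant connected sum $K3\,\#\,2(S^2\times S^2)$. Take its mapping torus over $T^2$.

A remaining fixed point gives a section along which
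$$w(T(X/B))=(1+x)(1+y)(1+x+y)=1+xy,$$
where $x,y$ is a basis of $H^1(T^2)$. Thus $o=xy$. On the other hand, $H^+=2\chi_1\oplus2\chi_2\oplus\chi_3$ has $w_2=0$. Theorem A gives
$$FSW^{\mathbb Z_2}=\langle w_2(H^+)+o,[T^2]\rangle=1 .$$
This agrees with the gluing formula of [BK1], which gives $SW(K3)\cdot w_2(\chi_1\oplus\chi_2)[T^2]=1$.

## 3. Proof of Theorem B

We construct an even integer equal to $2^{(b-n)/2-k}$ times a 2-adic unit.

### 3.1. The monopole map

Choose a complex line bundle $L\to B$ such that $v=c_1(L)$ reduces to $o$. Let $\mathbb T=U(1)$ act on its circle bundle $P$ through squaring. Let $\tau$ be the character of $\mathbb T$ whose square descends to $L$. Put $G=Pin(2)\times\mathbb T$. Real bundles on $B$ are pulled back to $P$, with $Pin(2)$ acting through its sign representation $\tilde{\mathbb R}$.

Local square roots of $L$ glue up to the same sign cocycle as the local spin structures. So the locally defined Hilbert bundles $S(L^{1/2})\times_{\pm1}\Gamma(S^\pm)$ glue to $\mathbb T$-equivariant quaternionic Hilbert bundles on $P$. On these, $-1\in\mathbb T$ acts by $-1$.

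By Kuiper's theorem, they are equivariantly isomorphic to the product bundle with fibre $\tau\otimes_{\mathbb R}\ell^2(\mathbb H)$. Indeed, the bundle of quaternionic isometries descends to $B$ and has contractible fibres.

Consider the monopole map at the spin connection, restricted to coexact 1-forms. On forms, its linear part is injective with cokernel $H^+$, whatever $b_1$ is. Preimages of bounded sets are bounded [BF, Proposition 3.1]. Equivariant finite-dimensional approximation [BF, §2] (see also [B1, BK2]) gives a fibrewise based $G$-map over $P$,
$$f:S^{V\oplus U}\longrightarrow S^{V'\oplus U\oplus H},\qquad H=H^+ .\tag{5}$$
Here:

- $U$ is a real bundle on $B$, and $f|_{S^U}$ is the inclusion.
- $V$ and $V'$ are quaternionic bundles of ranks $p$ and $p'$, with $p-p'=k$.
- On $V$ and $V'$, the group $Pin(2)$ acts by quaternionic scalars and $-1\in\mathbb T$ acts by $-1$.

We prove the inequality for any such map. We may pull (5) back, enlarge $U$, or compose with an inclusion $H\subset H\oplus E$.

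If $n$ is odd, replace $B$ by $B\times S^1$ and add the Möbius bundle to $H$. This preserves (I), the nonzero characteristic number, and $b-n$. If $b$ is then odd, add a trivial line to $H$. It therefore suffices to prove
$$b-n\ge2k+2\qquad\text{when $b$ and $n$ are both even.}\tag{6}$$

Enlarge $U$ so that $U=U_0\oplus\det H$ and $U\oplus H=\tilde{\mathbb C}^N$, where $\tilde{\mathbb C}=\tilde{\mathbb R}\otimes\mathbb C$. Put
$$W=U_0\oplus\tilde{\mathbb R}.$$
Write $w_1=w_1(H)$. Since $w_1$ has an integral lift, $w_1^2=0$. The bundle $W$ has rank $2r=2N-b$, and
$$w(W)^{-1}=w(H)(1+w_1).\tag{7}$$
So $W$ is orientable and $w_2(W)=w_2(H)$. By (I), the bundle $TB\oplus W$ has a spin$^c$ structure. Let $c\in H^2(B;\mathbb Z)$ be its determinant class.

### 3.2. The degree and a lift of it

All $K$-groups have compact supports. The representation of $Sp(p)\times Sp(1)$ on $\mathbb H^p$ lifts to $Spin(4p)$. Hence $V$ has a $G$-equivariant Thom class $\mathrm{th}_V$, and the Thom isomorphism holds [At]. The Euler class $e(V)$ is associated with the character
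$$\pm\prod_{i=1}^p\,(t+t^{-1}-e^{z_i}-e^{-z_i}),\tag{8}$$
where $t\in S^1\subset Sp(1)$ and $\pm z_i$ are the weights of $Sp(p)$. The element $(-1,-1)\in G$ acts trivially on $V$, and by (8) it acts on $\mathrm{th}_V$ by $(-1)^p$. The same statements hold for $V'$.

Define $\alpha\in K_G(U)$ by
$$f^*(\mathrm{th}_{V'}\,\mathrm{th}_{\tilde{\mathbb C}^N})=\mathrm{th}_V\,\alpha .$$
Restricting to $U$, and then to $P$, gives
$$e(V)\,\alpha=e(V')\,\mathrm{th}_{\tilde{\mathbb C}^N}|_U,\qquad e(V)\,\alpha|_P=e(V')\,(1-\tilde{\mathbb C})^N.\tag{9}$$

**Lemma 3.1.** *The class $\alpha$ is the restriction of a class $\alpha'\in K_G(U\oplus\tilde{\mathbb R})$.*

*Proof.* Restrict the first equation of (9) to
$$K_{S^1\times\mathbb T}(U)=K_{\mathbb T}(U)[t,t^{-1}].$$
On the right, only exponents in $[-p',p']$ occur. The extreme terms of $e(V)$ are $\pm t^{p}$ and $\pm t^{-p}$. If $\alpha$ had nonzero restriction, the highest and lowest exponents on the left would differ by at least $2p>2p'$. So its restriction is zero.

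The lemma follows from the exact sequence of the disc and sphere of $\tilde{\mathbb R}$:
$$K_G(U\oplus\tilde{\mathbb R})\to K_G(U)\to K_{S^1\times\mathbb T}(U).\qquad∎$$

Note that $U\oplus\tilde{\mathbb R}=W\oplus\det H$. Take the component of $\tau^{-k}\alpha'$ on which $-1\in\mathbb T$ acts trivially. It descends from $P$ to $B$. Restrict it to $W$, and call the result
$$\beta\in K_{Pin(2)}(W),$$
where $W$ now denotes the total space over $B$.

The nonequivariant rational Chern character of $\beta$ is zero. Indeed, $\beta$ is the restriction of a compactly supported class to the zero section of a real line bundle, and the rational Euler class of a real line bundle vanishes.

We next compute $\beta|_B$ at $j$. We have
$$K_G(P)=R(Pin(2))\otimes\big(K(B)\oplus K(B)\tau\big).$$
Define a ring homomorphism $\mathrm{ch}_j$ to $H^*(B;\mathbb Q)$ using the trace at $j$, the Chern character, and $\tau\mapsto e^{v/2}$.

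The element $(-1,-1)$ acts trivially on $\tau^{-k}\alpha|_P$. So on the component that we discarded, $-1\in Pin(2)$ acts by $-1$. Such representations have trace zero at $j$, because $j$ is conjugate to $-j$. Equations (8) and (9) therefore give
$$\mathrm{ch}_j(\beta|_B)=\pm2^{N-k}\,\frac{C(V')}{C(V)},\qquad C(V)=\prod_{i=1}^p\frac{e^{\zeta_i}+e^{\zeta_i'}}2 .\tag{10}$$
Here $\zeta_i,\zeta_i'=v/2\pm z_i$ are the Chern roots of the complex bundle $V\otimes_{\mathbb C}\tau$ on $B$.

### 3.3. An even integer

The total space $W$ is an even-dimensional spin$^c$ manifold. Fibrewise multiplication by $-1$ lifts to an involution of its spin$^c$ structure, given by the complex volume element of the bundle $W$. So $\beta$ has an index in $R(Pin(2))$. This index has virtual dimension zero, because $\mathrm{ch}\,\beta=0$.

An irreducible representation of $Pin(2)$ has either dimension 1 and trace $\pm1$ at $j$, or dimension 2 and trace $0$ at $j$. It follows that
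$$I=\operatorname{tr}_j(\operatorname{ind}\beta)\quad\text{is an even integer.}$$

Let $\pm x_i$ and $\pm y_i$ be the Chern roots of $TB\otimes\mathbb C$ and $W\otimes\mathbb C$. The fixed point formula [AS] gives
$$I=\pm2^{-r}\Big\langle\mathrm{ch}_j(\beta|_B)\,e^{c/2}\prod\frac{x_i/2}{\sinh(x_i/2)}\prod\frac1{\cosh(y_i/2)},\,[B]\Big\rangle .$$
Let $\Psi$ be the ring homomorphism that multiplies $H^{2l}(B;\mathbb Q)$ by $2^l$. Insert (10), apply $\Psi$, and use $N-r=b/2$. We obtain
$$I=\pm2^{(b-n)/2-k}\,\Theta,\qquad \Theta=\Big\langle\frac{\Psi C(V')}{\Psi C(V)}\;e^{c}\prod\frac{x_i}{\sinh x_i}\prod\frac1{\cosh y_i},\,[B]\Big\rangle .\tag{11}$$

**Lemma 3.2.** *We have $\Theta\in\mathbb Z_{(2)}$ and $\Theta\equiv\langle w(H)(1+o)^{-k},[B]\rangle\pmod2$.*

By hypothesis, $\Theta$ is then a 2-adic unit. Since $I$ is even, (11) gives $(b-n)/2-k\ge1$. This is (6), so the lemma completes the proof of Theorem B.

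*Proof of Lemma 3.2.* Write $A\approx\bar A$ if some class in $H^*(B;\mathbb Z_{(2)})$ has rational image $A$ and mod 2 reduction $\bar A$. This relation respects products, and inverses of classes with constant term 1. Let $\chi=Sq^{-1}$ be the inverse of the total Steenrod square. We treat three factors.

**(a)** $\Psi C(V)\approx\chi(1+o)^p$, and likewise for $V'$.

Each factor of $\Psi C(V)$ equals
$$1+\sum_{l\ge1}\frac{2^{l-1}}{l!}\,(\zeta_i^l+\zeta_i'^{\,l}).$$
The coefficient $2^{l-1}/l!$ lies in $\mathbb Z_{(2)}$, and it is odd exactly when $l$ is a power of 2. So this factor is a power series over $\mathbb Z_{(2)}$ in $v$ and $\zeta_i\zeta_i'$, congruent mod 2 to $1+v+v^2+v^4+\cdots$.

The elementary symmetric functions of the $\zeta_i\zeta_i'$ have integral lifts, because $c(V\otimes\tau)=\prod(1+v+\zeta_i\zeta_i')$. Finally, $Sq^1o=0$ gives $\chi(o)=o+o^2+o^4+\cdots$. This proves (a).

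**(b)** $\prod\dfrac{\sinh2y_i}{2y_i}\approx1$.

This is a series in the Pontryagin classes of $W$, and $4^l/(2l+1)!\in2\mathbb Z_{(2)}$ for $l\ge1$.

**(c)** $e^c\prod\dfrac{x_i}{\sinh x_i}\prod\dfrac{\sinh y_i}{y_i}\approx\chi\big(w(TB)/w(W)\big)$.

We use Adams' integrality theorem [Ad]. For a reduced $K$-class $\eta$ on a $(2q-1)$-connected finite complex, it provides lifts
$$\eta_l\in H^{2q+2l}(\,\cdot\,;\mathbb Z_{(2)})\quad\text{of}\quad2^l\,\mathrm{ch}_{q+l}\,\eta,\qquad\text{with}\quad\eta_l\equiv[\chi(\eta_0)]_{2q+2l}\pmod2 .$$

Apply this to the $K$-theory Thom class of an even-rank bundle $\nu$ that is stably $W-TB$, with spin$^c$ determinant class $c$. Let $\mu$ be its cohomological Thom class. The odd-degree parts of $\chi(\mu)$ vanish because $Sq^1\mu=0$. Hence the left side of (c) is $\approx\chi(\mu)/\mu$. Applying $\chi$ to $Sq\,\mu=w(\nu)\mu$ shows that $\chi(\mu)/\mu=\chi(w(\nu))^{-1}$. This proves (c).

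Now use
$$\frac1{\cosh y}=\frac{\sinh y}{y}\Big/\frac{\sinh2y}{2y}.$$
By (a), (b) and (c), we have $\Theta\in\mathbb Z_{(2)}$ and
$$\Theta\equiv\big\langle\chi(w(TB))\;\chi\big(w(W)^{-1}(1+o)^{-k}\big),[B]\big\rangle .$$
The class $\chi(w(TB))$ is the Wu class of $B$. So, by (7),
$$\Theta\equiv\langle w(H)(1+w_1)(1+o)^{-k},[B]\rangle .$$

It remains to remove the factor $1+w_1$. Put $w'=w(H\oplus\det H)$. Since $w_1^2=0$, we have $w_1w(H)=w_1w'$. As $n$ is even, the degree $n$ part of $w_1w'(1+o)^{-k}$ is a sum of terms
$$w_1\,w'_{2i+1}\,o^l=Sq^1(w_1\,w'_{2i}\,o^l).$$
These vanish because $B$ is orientable. ∎

### 3.4. Proof of the Corollary

Part 1 follows from $w_n(\xi_n)\neq0$.

For part 2, we use the construction of [KKN]. Put $n=m-2k$. On each of $n$ summands $S^2\times S^2$, take a diffeomorphism that fixes a ball pointwise and acts by $-1$ on $H^2$. Extend each by the identity. The resulting homeomorphisms commute.

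Suppose their mapping torus were smoothable. Then $H^+\cong\xi_n\oplus\mathbb R^{2k}$. A point outside all the supports gives a section along which the vertical tangent microbundle is trivial. Since $w_2$ depends only on the microbundle, $o=0$. This contradicts part 1. ∎

## 4. Proof of Theorem C

Let $C_k(\mathbb R^4)$ be the space of unordered configurations of $k$ points in $\mathbb R^4$, and let $\rho$ be its rank $k$ permutation bundle. Given a configuration, attach a copy of $K3$ to $S^4=\mathbb R^4\cup\infty$ by connected sum at each point, using the standard framing.

In this way, a map $B\to C_k(\mathbb R^4)$ gives a family with fibre $\#^kK3$ and
$$b=3k,\qquad H^+\cong3\rho,\qquad o=0 .$$
The last equality follows from the section at $\infty$. If $\dim B\le3$, every $k$-sheeted covering of $B$ arises from such a map, since a generic map from the covering space to $\mathbb R^4$ is injective on each fibre.

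### 4.1. Equality, and the need for (I)

For $k=1$, take $B$ to be a point. For $k=2$, take the connected double cover of $S^1$. Then $w_1(3\rho)\ne0$ and $b-n=5$.

For $k=4$, let $B$ be the Heisenberg 3-manifold. It is orientable with torsion-free homology, and its fundamental group is $\langle x,y\mid[x,y]\text{ central}\rangle$. Define a covering by
$$x\mapsto(12),\qquad y\mapsto(13)(24),\qquad [x,y]\mapsto(12)(34).$$
The class $w_1(3\rho)$ is dual to the torus with fundamental group $\langle y,[x,y]\rangle$. On this torus, $\rho$ comes from the regular representation of $(\mathbb Z/2)^2$, so $w_2(3\rho)\neq0$ there. Since $w_3=w_1w_2+Sq^1w_2$ and $B$ is orientable, $w_3(3\rho)\ne0$. Here $b-n=9$.

Finally, take $k=2$ and the covering $S^3\to\mathbb{RP}^3$. Then $w_3(3\rho)\neq0$, but $b=6<3+5$. So (I) cannot be omitted.

### 4.2. The upper bound

Let $C_k=C_k(\mathbb R^2)\subset C_k(\mathbb R^4)$. We use the following classical facts about braid groups [Fk, Co]. Under juxtaposition,
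$$\mathcal A=\bigoplus_kH_*(C_k)=\mathbb F_2[x_0,x_1,\dots],\qquad x_i\in H_{2^i-1}(C_{2^i}).$$
For $i\ge1$, the class $x_i$ is primitive in the coalgebra $H_*(C_{2^i})$. Moreover,
$$Sq^1_*x_1=0,\qquad Sq^1_*x_i=x_{i-1}^2\ \ (i\ge2),\qquad Sq^2_*x_i=0,\qquad\langle w(\rho),x_i\rangle=1 .$$
The class $w_1(\rho)$ lifts to the integral exponent sum of braids. In particular $w_1(\rho)^2=0$ and $w_2(3\rho)=w_2(\rho)$. Put
$$\mathcal R=\mathbb F_2[x_0,x_1,x_2^2,x_3^2,\dots]\subset\mathcal A .$$

**Lemma 4.1.** *Every class in $\mathcal R\cap H_n(C_k)$ is represented by a map $B\to C_k$ from a closed orientable $n$-manifold such that $w_2(TB)+w_2(\rho)$ has an integral lift.*

*Proof.* Let $T$ be the Thom spectrum of the oriented bundle $\rho\oplus\det\rho$, with Thom class in degree zero. By the Pontryagin–Thom construction, it suffices to lift the given class from $H_n(T)\cong H_n(C_k)$ to $MSpin^c_n(T)$.

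After localization at 2, connective $K$-theory $ku$ is a summand of $MSpin^c$ carrying the bottom class [ABP; St, Chapter XI]. So it suffices to lift the class to $ku_n(T)$.

The Adams spectral sequence for $ku_*(T)$ is a spectral sequence of $\mathbb F_2[v_0,v_1]$-modules, with
$$E_2=H\big(H_*(C_k)[v_0,v_1],\ v_0d_0+v_1d_1\big).$$
Here $v_0$ and $v_1$ have filtration 1 and degrees 0 and 2. The maps $d_0$ and $d_1$ are dual to the Milnor operations $Q_0$ and $Q_1$ on $H^*(T)$. Under the Thom isomorphism,
$$d_0=Sq^1_*,\qquad d_1=Sq^1_*Sq^2_*+Sq^2_*Sq^1_*+\big(Sq^1w_2(\rho)\big)\cap(-).$$

The class $Sq^1w_2(\rho)$ is additive under juxtaposition, so both maps are derivations of $\mathcal A$. They kill $x_0$ and $x_1$, and the facts above give
$$d_0x_i=x_{i-1}^2,\qquad d_1x_i=x_{i-2}^4\qquad(i\ge2).$$
The cap product contributes only for $i=2$, where $\langle Sq^1w_2,x_2\rangle=\langle w_2,x_1^2\rangle=1$.

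Thus $\mathcal R$ consists of cycles. The complexes $(\mathcal A,d_0)$ and $(\mathcal A,d_1)$ are the Koszul complexes over $\mathcal R$ of the regular sequences $(x_1^2,x_2^2,\dots)$ and $(x_0^4,x_1^4,\dots)$. This has two consequences.

*(i) Multiplication by $v_0$ is injective on $E_2$ in positive filtration.* In filtration $s\ge1$, the complex modulo $v_0$ has homology $v_1^sH(\mathcal A,d_1)$. This is spanned by $v_1^s\mathcal R$, whose elements lift to cycles. So the connecting map in the long exact sequence for multiplication by $v_0$ is zero.

*(ii) The module $v_0^{-1}E_2$ is generated over $\mathbb F_2[v_0^{\pm1},v_1]$ by permanent cycles.* We have $H(\mathcal A,d_0)=\mathbb F_2[x_0,x_1]/(x_1^2)$. The filtration by powers of $v_1$ is finite in each degree. It shows that $v_0^{-1}E_2$ is generated by $x_0^k$ and, if $k\ge2$, by $x_0^{k-2}x_1$. These classes come from a point and a circle, on which $\rho\oplus\det\rho$ is trivial. They are therefore permanent cycles.

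Suppose some element supported a nonzero differential on the first page where one occurs. By (i), so would its product with every power of $v_0$. This contradicts (ii). Hence the spectral sequence collapses.

Every class of $\mathcal R\cap H_n(C_k)$ therefore lifts to the 2-completion of $ku_n(T)$. Since $ku_n(T)$ is finitely generated, the class lifts to $ku_n(T)$ itself. ∎

The map $\langle w(3\rho),-\rangle:\mathcal A\to\mathbb F_2$ is a ring homomorphism. It sends $x_0$ to 1. By primitivity, it sends $x_i$ to $3\langle w(\rho),x_i\rangle=1$ for $i\ge1$. So it sends every monomial to 1.

For each term $2^l$ in the binary expansion of $k$, take the factor $x_0$ if $l=0$, the factor $x_1$ if $l=1$, and the factor $x_{l-1}^2$ if $l\ge2$. The product of these factors lies in $\mathcal R\cap H_n(C_k)$, with $n\ge k-2h(k)$.

Represent this product as in Lemma 4.1, and take a component of $B$ on which $w_n(3\rho)\ne0$. The resulting family satisfies the hypotheses of Theorem B, and
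$$b-n=3k-n\le2k+2h(k).$$
The lower bound is Theorem B. This proves Theorem C. ∎
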